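\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\begin{document}
\title{NNLO and all-order QCD corrections to the thrust distribution at the four-parton boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thrust distribution in $e^+e^-$ annihilation is known numerically to next-to-next-to-leading order (NNLO). Its logarithms have been resummed at the two-parton and three-parton boundaries, $T=1$ and $T=2/3$. We treat the four-parton boundary $T=1/\sqrt3$, which lies inside the range populated at NNLO. The NLO coefficient vanishes there like $z^{5/2}$, with $z=3T^2-1$, and the NNLO coefficient has logarithmic singularities on both sides. We obtain these terms in closed form. We resum them to next-to-next-to-leading logarithmic (NNLL) accuracy with full colour dependence, which determines the corresponding logarithms at ${\cal O}(\alpha_s^4)$.
\end{abstract}

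\section{Introduction}
Event shapes in $e^+e^-$ annihilation are a standard tool for testing QCD and measuring $\alpha_s$. Their use requires both high fixed orders and control of the points at which the fixed-order series fails. At centre-of-mass energy $Q$, with $a=\alpha_s(Q)/2\pi$, the thrust distribution is
\begin{equation}
\frac1{\sigma_0}\frac{d\sigma}{dT}
=a\frac{dA}{dT}+a^2\frac{dB}{dT}+a^3\frac{dC}{dT}+a^4\frac{dD}{dT}+\dots ,
\end{equation}
where $\sigma_0$ is the Born cross section. As in~\cite{gggh}, we take massless quarks and omit singlet contributions.

The NNLO coefficient $C$ was first computed in~\cite{gggh}, and independently in~\cite{nnlo}, by Monte Carlo integration. The coefficient $D$ is not known. At ${\cal O}(\alpha_s^4)$ the four-jet rate has recently become available~\cite{fourjet}.

Analytic results exist near two kinematic boundaries. The logarithms at $T\to1$ have been resummed~\cite{cttw,bs} up to N$^4$LL accuracy~\cite{n4ll}. At the three-parton boundary $T=2/3$ there is a Sudakov shoulder~\cite{cw}, which was resummed at NLL in~\cite{bsz}. The analogous three-parton shoulders of the heavy jet mass and the $C$-parameter are known at NNLL~\cite{bmssz,cpar}.

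Four partons reach down to $T=1/\sqrt3$, and five partons to $T\approx0.546$~\cite{cacciari}. The NNLO prediction therefore crosses a further boundary, at which real and virtual corrections cancel incompletely. To our knowledge, only the position of this boundary has been studied. Here we derive the singular behaviour of $B$, $C$ and $D$ at this point and resum it. The idea of convoluting a hard phase-space volume with jet and soft functions is taken from~\cite{bsz}, and the use of Fourier space from~\cite{bmssz}.

\section{Thrust distribution}
We use the variables
\begin{equation}
z=3T^2-1,\qquad L=\ln(6|z|)-\frac{46}{15},\qquad \beta=\frac{11}{6}C_A-\frac13N_F .
\end{equation}
The channels $\kappa=q\bar qgg$ and $\kappa=4q$ enter with the following constants.
\begin{center}
\begin{tabular}{c|ccc}
$\kappa$ & $b_\kappa$ & ${\cal C}_\kappa$ & $\gamma_\kappa$\\ \hline
$q\bar qgg$ & $\frac25C_F(442C_F+47C_A)$ & $2C_F+2C_A$ & $3C_F+2\beta$\\[2pt]
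$4q$ & $\frac25C_F(4C_F-2C_A+16N_F)$ & $4C_F$ & $6C_F$
\end{tabular}
\end{center}
The symbol $\simeq$ denotes equality up to a function smooth at $z=0$ and to singularities weaker than $|z|^{5/2}$. We shall show that
\begin{align}
\frac{dB}{dT}&=\theta(z)\,z^{5/2}\sum_\kappa b_\kappa\,[1+{\cal O}(z)],\label{B}\\
\frac{dC}{dT}&\simeq|z|^{5/2}\sum_\kappa b_\kappa
\begin{cases}
-{\cal C}_\kappa\left(L^2+\frac{\pi^2}2+\frac{1036}{225}\right)-\gamma_\kappa L+k_\kappa, & z>0,\\[2pt]
\pi\,(2{\cal C}_\kappa L+\gamma_\kappa), & z<0,
\end{cases}\label{C}\\
\frac{dD}{dT}&\simeq|z|^{5/2}\sum_\kappa b_\kappa
\begin{cases}
\frac12{\cal C}_\kappa^2L^4+{\cal C}_\kappa(\gamma_\kappa+\beta)L^3+\dots, & z>0,\\[2pt]
-\pi\left[2{\cal C}_\kappa^2L^3+3{\cal C}_\kappa(\gamma_\kappa+\beta)L^2+\dots\right], & z<0.
\end{cases}\label{D}
\end{align}
The constant $k_\kappa$ and the remaining logarithms of $D$ are given in Section~\ref{sec:exp}.

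Equation (\ref{B}) is a direct tree-level calculation. Equation (\ref{C}) uses the standard soft and collinear limits of the ${\cal O}(\alpha_s^3)$ matrix elements. Equation (\ref{D}) and the resummation use all-order soft-collinear factorisation and the power-counting assumption stated at the end of Section~\ref{sec:other}.

\subsection{NLO coefficient}
Thrust is the maximum of $|\vec t\,|$ over all partitions of the event, where $\vec t=\sum_i\epsilon(i)\vec p_i/Q$ and $\epsilon(i)=\pm1$. For four partons, label the three two-against-two partitions by $r=1,2,3$. Partons $1,\dots,4$ then carry the signs $(+++)$, $(+--)$, $(-+-)$, $(--+)$. Any four vectors obey
\begin{equation}
\sum_r\Big|\sum_i\epsilon_r(i)\vec p_i\Big|^2+\Big|\sum_i\vec p_i\Big|^2=4\sum_i|\vec p_i|^2 .\label{id}
\end{equation}
With $T_r=|\vec t_r|$ and $E_i=\frac Q4[1+\sum_r\epsilon_r(i)\delta_r]$, this gives exactly
\begin{equation}
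\sum_rT_r^2=1+\vec\delta^{\,2}.\label{sum}
\end{equation}
Hence $z\ge0$, with equality only for the regular tetrahedron. There all $s_{ij}=Q^2/6$, and the $\vec t_r$ point along three orthogonal unit vectors $\vec e_r$. The one-against-three partitions have $|\vec t\,|=1/2$ and play no role nearby.

Since $\vec p_i=\frac Q4\sum_r\epsilon_r(i)\vec t_r$, we have $d^3p_1d^3p_2d^3p_3=(Q^3/16)^3d^9t$. Integration over orientations gives $d^9t=2\pi^2d^6G/\sqrt{\det G}$, where $G_{rs}=\vec t_r\cdot\vec t_s$. Near the tetrahedron $\det G=1/27$ and the off-diagonal entries are the $\delta_r$. The energy delta function is $2/Q$ times that of (\ref{sum}). With $\Phi_2=1/8\pi$, the leading term is
\begin{equation}
\frac{d\Phi_4}{\Phi_2}=\left(\frac{Q^2}{16\pi^2}\right)^2\frac{3\sqrt3}{8\pi}\,d^3\delta\,\prod_rdT_r^2\;\delta\Big(\sum_rT_r^2-1-\vec\delta^{\,2}\Big).\label{ps}
\end{equation}
The region in which all $T_r\le T$ has volume
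\begin{equation}
\int d^3\delta\;\tfrac12\,(z-\vec\delta^{\,2})_+^2=\frac{16\pi}{105}\,z^{7/2}.\label{vol}
\end{equation}
Corrections linear in $\vec\delta$ integrate to zero, so the relative error is ${\cal O}(z)$.

We write the tree amplitudes~\cite{tree} as $\langle5|J|6]/s_{56}$, where 5 and 6 are the leptons and $s_{ij}=\langle ij\rangle[ji]$. The primary quarks are $1^+$ and $4^-$, and the Born current is $|4\rangle[1|$. Let $P$ be the total momentum, and define
\[
|X\rangle=(3+4)|2],\quad [Y|=\langle3|(1+2),\quad |V\rangle=(2+4)|3],\quad [U|=\langle2|(1+3).
\]
The colour-ordered currents for gluons 2 and 3, and the current $W$ for a quark pair $2^+3^-$, are
\begin{align*}
J_{++}&=\frac{|4\rangle\langle4|P}{\langle12\rangle\langle23\rangle\langle34\rangle},\\
s_{23}J_{+-}&=\frac{\langle13\rangle[12]}{\langle12\rangle s_{123}}|4\rangle[Y|+\frac{\langle34\rangle[24]}{[34]s_{234}}|X\rangle[1|-\frac{|X\rangle[Y|}{\langle12\rangle[34]},\\
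s_{23}J_{-+}&=\frac{[13]^2}{[12]s_{123}}|4\rangle[U|+\frac{\langle24\rangle^2}{\langle34\rangle s_{234}}|V\rangle[1|-\frac{[13]\langle24\rangle}{[12]\langle34\rangle}|4\rangle[1|,\\
s_{23}W&=\frac{[12]}{s_{123}}|4\rangle[Y|-\frac{\langle34\rangle}{s_{234}}|X\rangle[1| .
\end{align*}
Set $s_{ij}=1$ and $\rho=e^{2\pi i/3}$. At the tetrahedron we may choose
\[
\langle12\rangle=\langle34\rangle=1,\quad\langle13\rangle=\langle42\rangle=\rho^2,\quad\langle14\rangle=\langle23\rangle=\rho,\quad [ji]=\langle ij\rangle^* ,
\]
so that $|2\rangle=-\rho|1\rangle+\rho^2|4\rangle$ and $|3\rangle=\rho^2|1\rangle+\rho|4\rangle$. Expand $J=\sum J_{mn}|m\rangle[n|$ with $m,n\in\{1,4\}$. The square of the amplitude, averaged over the beam direction, is proportional to
\[
\|J\|^2=|J_{14}|^2+|J_{41}|^2-2\,{\rm Re}\,J_{11}J_{44}^* .
\]
In this normalisation the Born value is $Q^2=6$. Substitution gives the following table, where a prime denotes $2\leftrightarrow3$.
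\begin{center}
\begin{tabular}{c|cccc|c}
 & $J_{11}$ & $J_{14}$ & $J_{41}$ & $J_{44}$ & $\|J\|^2$\\ \hline
$J_{+-}$ & $(-4+2i\sqrt3)/3$ & $-1$ & $3$ & $(4+2i\sqrt3)/3$ & $98/9$\\
$J_{-+}$ & $\rho/3$ & $0$ & $1$ & $-\rho^2/3$ & $8/9$\\
$J_{+-}+J'_{-+}$ & $(-7+5i\sqrt3)/6$ & $-1$ & $4$ & $(7+5i\sqrt3)/6$ & $140/9$\\
$W$ & $-\rho/3$ & $0$ & $-1$ & $\rho^2/3$ & $8/9$\\
$W+W(2,1,4,3)$ & $-1/3$ & $-1/3$ & $-1/3$ & $1/3$ & $4/9$
\end{tabular}
\end{center}
Each row satisfies current conservation, which here reads $3(J_{11}+J_{44})=i\sqrt3\,(J_{41}-J_{14})$. For equal gluon helicities, $\|J_{++}\|^2=\|J_{++}+J'_{++}\|^2=9$. The sums over gluon helicities are therefore $268/9$ for one colour ordering and $442/9$ for the sum of the two orderings.

For identical quarks of equal helicity, the last row equals $\frac13[12]\langle34\rangle(p_1+p_2-p_3-p_4)$, which is odd under $3\leftrightarrow4$. After the Fermi sign is included, both colour structures multiply this same current. Their interference has relative colour factor $-1/N=2C_F-C_A$.

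Including symmetry factors, the squared matrix elements divided by the Born one are
\begin{align*}
q\bar qgg:&\quad\frac{2C_Fg_s^4}{6}\,\frac12\left[2N\,\frac{268}9-\frac1N\,\frac{442}9\right]=\frac{C_Fg_s^4}{27}(442C_F+47C_A),\\
4q:&\quad\frac{2C_Fg_s^4}{6}\left[2N_F\,\frac89-\frac14\,\frac2N\,\frac49\right]=\frac{C_Fg_s^4}{27}(4C_F-2C_A+16N_F).
\end{align*}
A factor $36/Q^4$ restores the units. Multiplying by (\ref{ps}) and (\ref{vol}) gives the cumulative distribution $a^2\frac{\sqrt3}{21}z^{7/2}\sum_\kappa b_\kappa$. Its derivative, with $dz/dT=2\sqrt3$ at the boundary, is (\ref{B}).

\subsection{Soft and collinear radiation}
Now replace the partons by jets with three-momenta $\vec P_i$ and masses $m_i$, and add soft particles $k$. The relevant scaling is $\vec\delta^{\,2}\sim m_i^2/Q^2\sim|\vec k|/Q\sim|z|$. Each soft particle joins the hemisphere that increases $T_r$, so to this accuracy
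\[
Q^2T_r^2=\Big|\sum_i\epsilon_r(i)\vec P_i\Big|^2+\frac{2Q}{\sqrt3}\sum_k|\vec k\cdot\vec e_r| .
\]
Energy conservation gives $\sum_i|\vec P_i|=Q-\sum_k|\vec k|-2\sum_im_i^2/Q$. We insert both relations into (\ref{id}), defining $\vec\delta$ from the ratios of the $|\vec P_i|$. The recoil term $|\sum_i\vec P_i|^2$ is ${\cal O}(z^2)$. The result is
\begin{equation}
\sum_rT_r^2=1+\vec\delta^{\,2}-\omega,\qquad
\omega=\frac4{Q^2}\sum_im_i^2+\frac2Q\sum_k|\vec k|\,f(\hat k),\label{omega}
\end{equation}
where
\[
f(\vec n)=1-\frac1{\sqrt3}\sum_r|\vec n\cdot\vec e_r|\ \ge0 .
\]
The variable $\omega$ is additive and non-negative. In the octant containing the jet direction $\vec n_i$, the weight $f$ equals $1-\vec n\cdot\vec n_i$, as for $N$-jettiness~\cite{njet}.

Soft momenta only translate the $\vec t_r$. At leading power the measure (\ref{ps}) therefore changes only in the argument of its delta function, and $z$ is replaced by $z+\omega$ in (\ref{vol}). Thus
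\begin{equation}
\frac1{\sigma_0}\frac{d\sigma}{dT}\simeq\sum_\kappa b_\kappa\int_0 d\omega\,F_\kappa(\omega)\,(z+\omega)_+^{5/2},\label{fact}
\end{equation}
where $F_\kappa=a^2\delta(\omega)+\dots$ is the distribution of $\omega$ for the tetrahedral configuration. The upper limit affects only terms smooth in $z$.

Because $\omega$ is additive, the Laplace transform $\tilde F_\kappa=\int d\omega\,e^{-\nu\omega}F_\kappa$ factorises into a hard function, four inclusive jet functions and a soft function. Their scales are
\[
\mu_h^2=\frac{Q^2}6,\qquad\mu_j^2=\mu_h^2e^{-\ell},\qquad\mu_s^2=\mu_h^2e^{-2\ell},\qquad\ell=\ln\frac{2\nu e^{\gamma_E}}3 .
\]
We write $L_x=\ln(\mu_x^2/\mu^2)$. The one-loop jet functions are~\cite{bs,gluon}
\[
\tilde j_i=1+a\,(C_iL_j^2-\gamma_iL_j+c_i),
\]
with $\gamma_q=\frac32C_F$, $\gamma_g=\beta$, $c_q=C_F(\frac72-\frac{\pi^2}3)$ and $c_g=C_A(\frac{67}{18}-\frac{\pi^2}3)-\frac59N_F$. The constants ${\cal C}_\kappa$, $\gamma_\kappa$ and $c^J_\kappa$ are the sums of $C_i$, $\gamma_i$ and $c_i$ over the four partons.

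A four-parton soft function is in general a colour matrix. Here the tetrahedral symmetry preserves $f$ and permutes the six dipoles, so all six one-loop integrals are equal. Colour conservation, $-\sum_{i<j}{\bf T}_i\cdot{\bf T}_j={\cal C}_\kappa/2$, then makes the one-loop soft function a multiple of the identity.

To compute one dipole we subtract the hemisphere weight, following~\cite{hemi}. Let $u_i=1-\vec n\cdot\vec n_i$. With the weight $\min(u_1,u_2)$ and $1-\vec n_1\cdot\vec n_2=4/3$, a boost maps the dipole onto the two-jet thrust soft function~\cite{bs}, at the scale $\mu_s$ above. In $d=4-2\varepsilon$ dimensions, a weight $f$ enters the energy integral as $f^{2\varepsilon}$ times a pole $-1/(2\varepsilon)$. The difference between the two weights is therefore a finite logarithmic average:
\begin{equation}
\tilde s=1+a\left(-\tfrac12{\cal C}_\kappa L_s^2+c^S_\kappa\right),\qquad
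c^S_\kappa={\cal C}_\kappa\left[-\frac{\pi^2}4+2\int\frac{d\Omega}{4\pi}\,\frac{4}{3u_1u_2}\ln\frac{\min(u_1,u_2)}{f}\right].
\end{equation}
The integral converges because the logarithm vanishes near $\vec n_1$ and $\vec n_2$.

The hard function is $1+a(-\frac12{\cal C}_\kappa L_h^2+\gamma_\kappa L_h+h_\kappa)$. The number $h_\kappa$ is defined by the $\overline{\rm MS}$-renormalised one-loop four-parton matrix elements~\cite{oneloop} at the tetrahedron and at $\mu=\mu_h$:
\[
\frac{2\,{\rm Re}\langle{\cal M}^{(0)}|{\cal M}^{(1)}\rangle}{\langle{\cal M}^{(0)}|{\cal M}^{(0)}\rangle}
=a\left(-\frac{{\cal C}_\kappa}{\varepsilon^2}-\frac{\gamma_\kappa}\varepsilon+h_\kappa\right).
\]
The dependence on $\mu$ cancels in the product of the one-loop functions, as it must. The logarithms that remain are $a(-{\cal C}_\kappa\ell^2+\gamma_\kappa\ell)$.

\subsection{Resummation}
Through two loops, the colour dependence of the hard anomalous dimension is $\sum_{i<j}{\bf T}_i\cdot{\bf T}_j\ln(-s_{ij}/\mu^2)$ times the cusp anomalous dimension~\cite{dipole}. All $s_{ij}$ are equal, so this is again a multiple of the identity. Multi-parton correlations begin at three loops and do not enter at NNLL. The evolution is therefore scalar for any number of colours.

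Let $a_t=\alpha_s(\mu_he^{-t/2})/2\pi$. Evolving the jet and soft functions to $\mu_h$ gives
\begin{align}
\tilde F_\kappa&=a_0^2\left(1+a_0h_\kappa+a_\ell\,c^J_\kappa+a_{2\ell}\,c^S_\kappa\right)e^{E_\kappa},\label{res}\\
E_\kappa&=\int_0^\ell dt\left[2{\cal C}_\kappa(\ell-t){\cal A}(a_t)+\gamma_\kappa a_t+\gamma^{(2)}_\kappa a_t^2\right]
-{\cal C}_\kappa\int_0^{2\ell}dt\left[(2\ell-t){\cal A}(a_t)+s_2a_t^2\right].\nonumber
\end{align}
Here ${\cal A}(a)=a+Ka^2+\dots$ is the cusp anomalous dimension, with $K=C_A(\frac{67}{18}-\frac{\pi^2}6)-\frac59N_F$. It is needed to three loops~\cite{mvv}, as is the running coupling. The coefficient $\gamma_\kappa^{(2)}$ is the sum over the four partons of the two-loop jet anomalous dimensions~\cite{bs,gluon},
\begin{align*}
\gamma_q^{(2)}&=C_F^2\left(\tfrac38-\tfrac{\pi^2}2+6\zeta_3\right)+C_FC_A\left(\tfrac{1769}{216}+\tfrac{11\pi^2}{36}-10\zeta_3\right)-C_FN_F\left(\tfrac{121}{108}+\tfrac{\pi^2}{18}\right),\\
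\gamma_g^{(2)}&=C_A^2\left(\tfrac{274}{27}-\tfrac{11\pi^2}{36}-4\zeta_3\right)-C_AN_F\left(\tfrac{46}{27}-\tfrac{\pi^2}{18}\right)-\tfrac12C_FN_F .
\end{align*}
Independence of $\mu$ fixes the soft coefficient to be the same as for two-jet thrust,
\[
s_2=C_A\left(\tfrac{101}{27}-\tfrac{11\pi^2}{72}-\tfrac72\zeta_3\right)-N_F\left(\tfrac{14}{27}-\tfrac{\pi^2}{36}\right).
\]

The Fourier transform of $x_+^{5/2}$ is $\Gamma(\frac72)(iy+0)^{-7/2}$. After three derivatives, (\ref{fact}) becomes
\begin{equation}
\frac{d^3}{dz^3}\,\frac1{\sigma_0}\frac{d\sigma}{dT}
=\Gamma(\tfrac72)\sum_\kappa b_\kappa\int_{-\infty}^\infty\frac{dy}{2\pi}\,\frac{e^{iyz}}{\sqrt{iy}}\;\tilde F_\kappa(\nu=-iy)\label{fourier}
\end{equation}
at leading power, on both sides of the boundary. Equations (\ref{res}) and (\ref{fourier}) are the NNLL result. The three integration constants belong to the smooth part and are fixed by matching to fixed order. At fixed coupling the integrand falls like $\exp(-a\,{\cal C}_\kappa\ln^2|y|)$, faster than any power. Resummation thus removes the singularity, as it does at the three-parton shoulder~\cite{cw}.

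\subsection{NNLO coefficient and ${\cal O}(\alpha_s^4)$ terms}\label{sec:exp}
We expand (\ref{res}) using $a_t=a+\beta a^2(t+\ln6)+\dots$. Suppressing the index $\kappa$, this gives $\tilde F=a^2+a^3F_1+a^4F_2+\dots$ with
\begin{align}
F_1={}&-{\cal C}\ell^2+\gamma\ell+k,\qquad\qquad k=h+c^J+c^S+2\beta\ln6,\label{F1}\\
F_2={}&\tfrac12F_1^2-\beta\,{\cal C}\ell^3+\left[\tfrac12\beta\gamma-{\cal C}(K+\beta\ln6)\right]\ell^2\nonumber\\
&+\left[\gamma^{(2)}-2{\cal C}s_2+\beta(c^J+2c^S+\gamma\ln6)\right]\ell+{\rm const}.\label{F2}
\end{align}
Only the one-loop functions enter $F_1$.

Powers of $\ell$ are generated by differentiating $e^{-\eta\ell}$ with respect to $-\eta$. This exponential is the Laplace transform of $(\frac32e^{-\gamma_E})^\eta\,\omega^{\eta-1}/\Gamma(\eta)$. The non-analytic part of (\ref{fact}) is then an Euler integral, continued analytically in the exponents:
\begin{equation}
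\int_0^\infty d\omega\,\frac{\omega^{\eta-1}}{\Gamma(\eta)}\,(z+\omega)_+^{5/2}
=\frac{\Gamma(\frac72)}{\Gamma(\frac72+\eta)}\,\frac{|z|^{5/2+\eta}}{\cos\pi\eta}
\left[\theta(z)-\theta(-z)\sin\pi\eta\right].\label{euler}
\end{equation}
The pole at $\eta=1/2$ is of the type found in~\cite{bsz}. Its residue is proportional to $z^3$ on both sides, so it belongs to the smooth part.

Since $\psi(\frac72)+\gamma_E=\frac{46}{15}-2\ln2$, the expansion in $\eta$ produces the logarithm $L$. It also produces the constants
\begin{align*}
\sigma_+&=\pi^2-\psi'(\tfrac72)=\tfrac{\pi^2}2+\tfrac{1036}{225},\qquad\sigma_-=\sigma_+-\tfrac{\pi^2}3,\\
\chi&=-\psi''(\tfrac72)=14\zeta_3-\tfrac{56432}{3375}.
\end{align*}
Each power of $\ell$ is to be replaced by $|z|^{5/2}$ times the entry below.
\begin{center}
\begin{tabular}{c|cc}
 & $z>0$ & $z<0$\\ \hline
$1$ & $1$ & $0$\\
$\ell$ & $-L$ & $\pi$\\
$\ell^2$ & $L^2+\sigma_+$ & $-2\pi L$\\
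$\ell^3$ & $-(L^3+3\sigma_+L+\chi)$ & $3\pi(L^2+\sigma_-)$\\
$\ell^4$ & $L^4+6\sigma_+L^2+4\chi L+{\rm const}$ & $-4\pi(L^3+3\sigma_-L+\chi)$
\end{tabular}
\end{center}
Applied to (\ref{F1}), these rules give (\ref{C}). Applied to (\ref{F2}), they give (\ref{D}) and all the lower logarithms of $D$. For $z<0$ they also give its non-logarithmic $|z|^{5/2}$ term, because the unknown constant in $F_2$ drops out.

The method can be checked at the three-parton shoulder. There the kernel is $72C_F(\omega-t)_+$, with $t=\frac23-T$, $\omega=\sum_im_i^2/Q^2+\dots$ and $\mu_h^2=Q^2/3$. For $t>0$, the logarithms in $dB/dT$ come out as
\[
72C_F\,t\left[-{\cal C}\ln^2t+(2{\cal C}-2{\cal C}\ln3-\gamma)\ln t\right],\qquad{\cal C}=2C_F+C_A,\quad\gamma=3C_F+\beta,
\]
in agreement with~\cite{bsz}.

\subsection{Other regions of phase space}\label{sec:other}
It remains to check that no other configuration contributes to (\ref{C}). Events with at most three resolved partons have $T\ge2/3$. By (\ref{sum}), those with four reach $1/\sqrt3$ only at the tetrahedron. The weight $f$ also vanishes in the four directions $-\vec n_i$, but emission there has no collinear enhancement. A gluon much harder than $|z|Q$ is confined to a small solid angle around these directions and is power suppressed.

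For five resolved partons the integrand is smooth. A singularity then requires $j$ partitions that tie for the maximum and whose gradients on phase space are linearly dependent. Take $j$ minimal. With Lagrange multipliers $\vec c$ and $\xi$ for momentum and energy conservation, the condition is
\begin{equation}
\vec c+\sum_{r=1}^j\lambda_r\,\epsilon_r(i)\,\vec t_r=\xi\,\vec n_i,\qquad i=1,\dots,5,\label{stat}
\end{equation}
where $\vec n_i$ is the direction of parton $i$. Integration over the $j-1$ directions that break the tie leaves a term of the form $\int dv\,w(v)\,(z+\phi(v))_+^{j-1}$ in the cumulative distribution. This is to be compared with $z^{7/2}$, so $j\ge5$ is subleading.

For $j\le4$ we have $\xi\neq0$. Indeed, the axes of different tied partitions are never parallel. If $\xi$ vanished, any two partons would therefore differ in none or in at least three of their signs, which is impossible for $j\le4$ distinct partitions.

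\emph{The case $j\le3$.} Averaging over axes shows that planar events have $T\ge2/\pi>1/\sqrt3$. Hence (\ref{stat}) and momentum conservation require $j=3$ and linearly independent $\vec t_r$, with
\[
\vec n_i=\sum_r\frac{\lambda_r}{\xi}\,[\epsilon_r(i)-\langle\epsilon_r\rangle]\,\vec t_r .
\]
Here $\langle\cdot\rangle$ is the energy-weighted average. Comparison with $\vec t_r=\langle\epsilon_r\vec n\rangle$ shows that the three signs are pairwise uncorrelated. The energy fraction with signs $(\epsilon_1,\epsilon_2,\epsilon_3)$ is thus
\[
\tfrac18\prod_r(1+\epsilon_r\langle\epsilon_r\rangle)+\vartheta\,\epsilon_1\epsilon_2\epsilon_3
\]
for some $\vartheta$. Partons with equal signs would be collinear, so exactly three of the eight fractions vanish. These three have the same parity, and we may label them $(+--)$, $(-+-)$, $(--+)$. This forces all $\langle\epsilon_r\rangle$ to equal a common value $m$. The directions with signs $(+++)$ and $(---)$ have lengths in the ratio $(1-m):(1+m)$, so $m=0$. But then the fraction $(+++)$ vanishes as well, a contradiction.

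\emph{The case $j=4$.} Write $\vec p_i=\Lambda\vec v_i$, where the $\vec v_i$ depend on three shape parameters, and vary the metric $g=\Lambda^T\Lambda$ at fixed shape. Normalise the tied hemisphere momenta to unit length. These four linear conditions leave at least two free directions in $g$, and
\[
\frac2T=\sum_ig(\vec v_i,\vec v_i)^{1/2}.
\]
The second variation is negative unless $\delta g(\vec v_i,\vec v_i)=0$ for all $i$.

Four one-parton hemispheres would carry energy $2TQ>Q$, so one tied hemisphere is a pair $\{i,k\}$. A null variation $\delta g$ then vanishes on the plane of $\vec v_i$ and $\vec v_k$. It is the product of the linear form defining that plane and a second linear form, which vanishes on all momenta outside the plane. Those momenta span at least two dimensions. Otherwise they would be two opposite momenta, one of which would belong to the hemisphere $\{i,k\}$.

So there is at most one null direction, and it occurs only when three momenta are coplanar. One non-degenerate direction raises the power from 3 to $7/2$. The second, present for almost every shape, makes the singularity strictly weaker. This completes the derivation of (\ref{C}).

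Beyond ${\cal O}(\alpha_s^3)$ we assume, as in~\cite{bsz}, that configurations with additional resolved partons remain subleading. This is the generic power counting: a non-degenerate stationary point of $n\ge5$ partons contributes at most $|z|^{(3n-7)/2}$ to the cumulative distribution.

\subsection{Size and range of the corrections}
For $N=3$ and $N_F=5$,
\[
\sum_\kappa b_\kappa=\frac{19432}{45}\approx431.8,\qquad
\sum_\kappa b_\kappa{\cal C}_\kappa=\frac{162064}{45}\approx3601,\qquad
\sum_\kappa b_\kappa\gamma_\kappa=\frac{659176}{135}\approx4883 .
\]
The NNLO coefficient has two continuous derivatives at $1-T\approx0.4226$, and its third derivative diverges on both sides. Each further order adds a factor of order $a\,{\cal C}_\kappa L^2$. For $z<0$ only five-parton tree amplitudes contribute to $C$, and their leading singularity is given by (\ref{C}) with no undetermined constant.

These results describe the non-analytic part of the distribution and must be added to the smooth background. Their range is narrow. The one-against-three partitions start to compete when $\frac12(1+\sqrt{3z})=T$, that is at $T=2/(1+\sqrt6)\approx0.580$. At LEP energies hadronisation smears the distribution over a wider interval than this.

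\section{Conclusions}
We have derived the singular structure of the thrust distribution at the four-parton boundary. The NLO threshold term, the NNLO logarithms and the two highest logarithms at ${\cal O}(\alpha_s^4)$ are given in closed form on the relevant sides of $T=1/\sqrt3$. Tetrahedral symmetry makes the colour evolution scalar and leads to the NNLL formula (\ref{res}).

The lower ${\cal O}(\alpha_s^4)$ logarithms and the constant $k_\kappa$ involve $h_\kappa$ and $c^S_\kappa$. We have reduced these to published one-loop amplitudes at a single point and to one convergent angular integral, but have not evaluated them numerically. We have not computed $D$ in the three-jet region used for fits of $\alpha_s$. The results provide analytic tests of NNLO event shape programs in the multi-jet region, and predictions for the ${\cal O}(\alpha_s^4)$ calculations that~\cite{fourjet} has brought within reach.

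\end{document}
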